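\documentclass[reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\calL}{\mathscr L}
\newcommand{\calH}{\mathscr H}
\newcommand{\calT}{\mathscr T}
\newcommand{\D}{\mathsf D}
\newcommand{\Ran}{\mathsf R}
\newcommand{\one}{\mathbf 1}
\allowdisplaybreaks

\begin{document}

\title[The stochastic Weiss conjecture in Banach spaces]
{The stochastic Weiss conjecture in arbitrary Banach spaces}
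\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Stochastic Weiss conjecture, invariant measures, $\ga$-radonifying operators, square functions, Schauder decompositions}
\subjclass[2020]{Primary: 47D06, Secondary: 46B09, 46B15, 47A60, 60H15, 93B28}

\begin{abstract}
Let $A$ have dense range and generate a bounded $C_0$-semigroup $S$ on a Banach space $E$. Abreu, Haak and van Neerven characterised the existence of an invariant measure for $dU=AU\,dt+B\,dW_H$ by Gaussian conditions on $R(\la,A)B$, $\la>0$, assuming that $E$ has property $(\alpha)$ and that $-A$ has a bounded $H^\infty$-calculus of angle less than $\pi/2$. We drop both assumptions and prove the following.
\begin{enumerate}
\item On every Banach space, the resolvent characterisation is valid for all $B$ if and only if $S$ is bounded analytic and the $\ga$-norm of $t\mapsto tAS(t)B$ is dominated by that of $t\mapsto S(t)B$. It suffices that $\{tAS(t):t>0\}$ be $\ga$-bounded.
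\item If $E$ has finite cotype, the characterisation by $(-A)^{-1/2}B\in\ga(H,E)$ is valid for all $B$ if and only if $-A$ has a $\ga$-bounded $H^\infty$-calculus of angle less than $\pi/2$.
\item If $E$ has an unconditional basis, the resolvent characterisation is valid for all bounded analytic semigroups on $E$ if and only if $E$ is isomorphic to a Hilbert space.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}

Let $S=(S(t))_{t\ge0}$ be a bounded $C_0$-semigroup with generator $A$ on a Banach space $E$, and write $R(\la,A)=(\la-A)^{-1}$. The Weiss conjecture \cite{Weiss} predicts that the admissibility of a control or observation operator, which is an $L^2$-condition on the semigroup, can be read off from the resolvent. This is true for Hilbert space contraction semigroups with scalar output (Jacob and Partington \cite{JP}) and false in general (Jacob and Zwart \cite{JZ}). Le~Merdy \cite{LM03} determined the bounded analytic semigroups for which it holds: they are those which satisfy a square function estimate.

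Haak and van Neerven \cite{HN} proposed a stochastic version of the conjecture. It concerns the problem
\begin{equation}\label{eq:SCP}
dU(t)=AU(t)\,dt+B\,dW_H(t),\qquad U(0)=0,
\end{equation}
where $W_H$ is a cylindrical Brownian motion in a separable Hilbert space $H$ and $B$ is a bounded operator from $H$ into the extrapolation space $E_{-1}$. \emph{Throughout the paper, $A$ has dense range and generates a bounded $C_0$-semigroup $S$ on $E$.} Consider the conditions
\begin{itemize}
\item[(a)] problem \eqref{eq:SCP} has an invariant measure on $E$;
\item[(b)] $(-A)^{-1/2}B\in\ga(H,E)$;
\item[(c)] $\la\mapsto R(\la,A)B$ belongs to $\ga(L^2(\R_+;H),E)$;
\item[(d)] $R(\la,A)B\in\ga(H,E)$ for $\la>0$, and $\sum_{n\in\Z}\ga_n2^{n/2}R(2^n,A)B$ converges in $L^2(\Omega;\ga(H,E))$.
\end{itemize}
Here $\ga(H,E)$ is the space of $\ga$-radonifying operators and the $\ga_n$ are independent standard Gaussian variables. Abreu, Haak and van Neerven \cite[Theorem 1.1]{AHN} proved that (a)--(d) are equivalent if $E$ has Pisier's property $(\alpha)$ and $-A$ has a bounded $H^\infty$-calculus of angle less than $\pi/2$.

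In this paper we remove both hypotheses and find the exact class of generators for which the conjecture is true. Without property $(\alpha)$, the dyadic condition has to be stated with one Gaussian variable for each scale and each direction in $H$; see Example \ref{ex:Schatten}. Accordingly, for $q>1$ and an orthonormal basis $(h_k)$ of $H$ we introduce the condition
\begin{itemize}
\item[(e$_q$)] $\sum_{n\in\Z}\sum_k\ga_{nk}\,q^{n/2}R(q^n,A)Bh_k$ converges in $L^2(\Omega;E)$.
\end{itemize}
If $\dim H<\infty$, or if $E$ has property $(\alpha)$, then (e$_2$) is the same as (d); see \cite[Section 2.3]{AHN}. Our main result requires nothing of $E$ and does not presuppose analyticity.

\begin{theorem}\label{thm:main}
For an arbitrary Banach space $E$ the following are equivalent:
\begin{enumerate}
\item {\rm(a)} $\Leftrightarrow$ {\rm(c)} for all $H$ and all $B\in\calL(H,E_{-1})$;
\item there is a $q>1$ such that {\rm(a)} $\Leftrightarrow$ {\rm(e$_q$)} for all $H$ and all $B\in\calL(H,E_{-1})$;
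\item $S$ is bounded analytic, and there is a constant $C$ such that
\begin{equation}\label{eq:Bernstein}
\|t\mapsto tAS(t)B\|_{\ga(L^2(\R_+;H),E)}\le C\,\|t\mapsto S(t)B\|_{\ga(L^2(\R_+;H),E)}
\end{equation}
for all $H$ and all finite rank $B\in\calL(H,E)$ with values in the range of $A$.
\end{enumerate}
\end{theorem}

The next result gives a sufficient condition which is easy to check and allows every value of $q$. Under a mild assumption on the resolvent the condition is also necessary.

\begin{theorem}\label{thm:gamma}
Let $E$ be an arbitrary Banach space.
\begin{enumerate}
\item If $S$ is analytic and $\{tAS(t):t>0\}$ is $\ga$-bounded, then {\rm(a)}, {\rm(c)} and {\rm(e$_q$)} are equivalent for all $q>1$, all $H$ and all $B\in\calL(H,E_{-1})$.
\item If $\{\la AR(\la,A)^2:\la>0\}$ is $\ga$-bounded and the conditions of Theorem~\ref{thm:main} hold, then $\{tAS(t):t>0\}$ is $\ga$-bounded.
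\end{enumerate}
\end{theorem}

Part (1) applies, on any Banach space, when $-A$ has a bounded $H^\infty$-calculus of angle less than $\pi/2$, and also when $-A$ is $\ga$-sectorial of angle less than $\pi/2$ (Remark~\ref{rem:examples}). So it contains the equivalence of (a), (c) and (d) proved in \cite{AHN}. The functional calculus is needed only for (b), and here too there is an exact answer.

\begin{theorem}\label{thm:calculus}
If $E$ has finite cotype, the following are equivalent:
\begin{enumerate}
\item {\rm(a)} $\Leftrightarrow$ {\rm(b)} for all $H$ and all $B\in\calL(H,E_{-1})$;
\item {\rm(a)}, {\rm(b)}, {\rm(c)}, {\rm(d)} and {\rm(e$_q$)} are equivalent for all $q>1$, all $H$ and all $B\in\calL(H,E_{-1})$;
\item $-A$ has a $\ga$-bounded $H^\infty$-calculus of angle less than $\pi/2$.
\end{enumerate}
\end{theorem}

A space with property $(\alpha)$ has finite cotype, and on such a space a bounded $H^\infty$-calculus is $\ga$-bounded on every larger sector \cite[Proposition 2.5]{AHN}. Thus the theorem of \cite{AHN} is a special case of (3) $\Rightarrow$ (2). Our last result shows that \eqref{eq:Bernstein} cannot be left out of Theorem \ref{thm:main}.

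\begin{theorem}\label{thm:Hilbert}
Suppose that $E$ has an unconditional basis and is not isomorphic to a Hilbert space. Then there are an invertible operator $A$ on $E$, with $-A$ sectorial of angle $0$, and an operator $B\in\calL(\R,E_{-1})$, such that {\rm(b)}, {\rm(c)} and {\rm(d)} hold and {\rm(a)} fails.
\end{theorem}

By taking a direct sum with $-I$, one obtains the same conclusion for every space containing such an $E$ as a complemented subspace. This includes $C[0,1]$ and $L^p(0,1)$ for $1\le p<\infty$, $p\neq2$. On a Hilbert space, in contrast, bounded families are $\ga$-bounded. There Theorems \ref{thm:main} and \ref{thm:gamma} say that the equivalence
\[
\sum_k\int_0^\infty\|S(t)Bh_k\|^2\,dt<\infty
\iff
\sum_k\sum_{n\in\Z}2^n\|R(2^n,A)Bh_k\|^2<\infty
\]
holds for all $B$ precisely when $S$ is bounded analytic.

The closest earlier work is on square functions. Those of an (almost) $\ga$-sectorial operator do not depend on the function used to define them; see Le~Merdy \cite{LM04}, Kalton and Weis \cite{KW}, and Kalton, Lorist and Weis \cite[Chapter 5]{KLW}. The equivalence (a) $\Leftrightarrow$ (c) in Theorem \ref{thm:gamma}(1) is a variant of this fact, and \cite[Remark 3.3]{AHN} already notes that $\ga$-sectoriality suffices for several steps of the proof given there. We give a short direct argument which also covers a single geometric sequence. Theorem \ref{thm:main} involves no $\ga$-boundedness and is proved differently. For necessity, we apply the conjecture to a new noise operator built from the invariant measure itself. For sufficiency, we use \eqref{eq:Bernstein} to invert the Laplace transform stably.

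The iteration in Lemma \ref{lem:iteration} is taken from Le~Merdy \cite[Section 3]{LM12}, and (1) $\Rightarrow$ (3) of Theorem \ref{thm:calculus} adapts the main result of that paper; see also Haak and Haase \cite{HH}. Counterexamples based on Schauder decompositions were used by Kalton and Lancien \cite{KL}, whose theorem on maximal regularity is the model for Theorem \ref{thm:Hilbert}. Particular operators with inequivalent square functions appear in \cite[Sections 5.4 and 6.4]{KLW}. Our construction uses long Jordan chains and works on every non-Hilbertian space with an unconditional basis.

We work over the real scalars and complexify when spectral theory or the Fourier transform requires it.

\section{Preliminaries}

We refer to \cite{HNVW} for random sums, $\ga$-boundedness and $\ga$-radonifying operators. The norm of a random sum in $L^2(\Omega;E)$ is written $\|\cdot\|_2$. Rademacher sums are dominated by Gaussian sums, and the two are equivalent if $E$ has finite cotype.

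\subsection{Sectorial operators and $H^\infty$-calculus}
We abbreviate $R(\la)=R(\la,A)$ and denote the domain and range of $A$ by $\D(A)$ and $\Ran(A)$. The space $E_{-1}$ is the completion of $E$ for the norm $\|R(1)x\|$, and extensions of operators to $E_{-1}$ keep their names. Since $\Ran(A)$ is dense, $\la R(\la)\to0$ strongly as $\la\downarrow0$, and $A$ is injective. The operator $(-A)^{1/2}$ is bounded and injective from $E$ into $E_{-1}$. Condition (b) means that $B=(-A)^{1/2}T$ for some $T\in\ga(H,E)$.

Let $\Sigma_\theta=\{z\neq0:|\arg z|<\theta\}$, and let $H_0^\infty(\Sigma_\theta)$ consist of the bounded analytic functions on $\Sigma_\theta$ which decay like a power at $0$ and at $\infty$. Suppose that $-A$ is sectorial of angle less than $\theta$. We say that $-A$ has a bounded, respectively \emph{$\ga$-bounded}, $H^\infty(\Sigma_\theta)$-calculus if
\[
\{f(-A):f\in H_0^\infty(\Sigma_\theta),\ \|f\|_\infty\le1\}
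\]
is bounded, respectively $\ga$-bounded. By strong approximation the same then holds with $H^\infty(\Sigma_\theta)$ in place of $H_0^\infty(\Sigma_\theta)$; see \cite{Haase}. The calculus has angle less than $\pi/2$ if one can take $\theta<\pi/2$. Recall also that $S$ is bounded analytic if and only if $S(t)E\subseteq\D(A)$ for $t>0$ and $\sup_{t>0}\|tAS(t)\|<\infty$ \cite[Theorem II.4.6]{EN}.

\subsection{$\ga$-Radonifying operators}
To treat (c) and (e$_q$) together, let $\nu_1$ be Lebesgue measure on $\R_+=(0,\infty)$ and let $\nu_q=\sum_{n\in\Z}q^n\delta_{q^n}$ for $q>1$. If $g\ge0$ is nonincreasing, then
\begin{equation}\label{eq:monotone}
\int g\,d\nu_q\le\frac q{q-1}\int_0^\infty g(\la)\,d\la,\qquad q>1.
\end{equation}
A piecewise strongly continuous function $\Phi:\R_+\to\calL(H,E_{-1})$ \emph{belongs to} $\ga(L^2(\nu_q;H),E)$ if some operator in this space is given by $f\mapsto\int\Phi f\,d\nu_q$ on functions of compact support. We write $\|\Phi\|_{\ga,q}$ for the norm of this operator, put $\|\Phi\|_{\ga,q}=\infty$ if there is none, and abbreviate $\|\Phi\|_\ga=\|\Phi\|_{\ga,1}$. An $E$-valued function of $(t,k)\in\R_+\times\{1,\dots,n\}$ is viewed as an $\calL(\R^n,E)$-valued function of $t$. We use three standard facts \cite[Chapter 9]{HNVW}.

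\smallskip\noindent\emph{Ideal property.}
If $T\in\ga(\calH,E)$ and $V,P$ are bounded, then $\|VTP\|_\ga\le\|V\|\|T\|_\ga\|P\|$. If $V_j\to I$ strongly on $E$ and $P_j$ are orthogonal projections tending strongly to $I$, then $V_jTP_j\to T$ in $\ga(\calH,E)$.

\smallskip\noindent\emph{Domination.}
If $T\in\calL(\calH,E)$ and $T_i\in\ga(\calH_i,E)$ satisfy $\|T^*x^*\|^2\le\sum_{i=1}^m\|T_i^*x^*\|^2$ for all $x^*\in E^*$, then $T\in\ga(\calH,E)$ and $\|T\|_\ga\le\sum_{i=1}^m\|T_i\|_\ga$. This applies to $\calL(H,E)$-valued functions $\Phi$, with $\Phi(\cdot)^*x^*$ in the role of $T^*x^*$.

\smallskip\noindent\emph{Smooth functions.}
A function $F\in C^1([a,b];E)$ belongs to $\ga(L^2(a,b),E)$, because $F=\one\otimes F(a)+\int_a^b\one_{[s,b]}\otimes F'(s)\,ds$. Let $F\in C^1(\R_+;E)$ satisfy $\|F(t)\|+t\|F'(t)\|\le g(t)$ with $g$ nonincreasing. Then
\begin{equation}\label{eq:smooth}
\|F\|_{\ga,q}\le C_q\int_0^\infty t^{-1/2}g(t)\,dt,\qquad q\ge1.
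\end{equation}
For $q>1$ this follows from the triangle inequality and \eqref{eq:monotone}. For $q=1$ one first uses the above formula on each interval $[2^n,2^{n+1}]$, where it gives the bound $2\cdot2^{n/2}g(2^n)$.

\subsection{$\ga$-Boundedness}\label{ss:gb}
A set $\calT\subseteq\calL(E)$ is $\ga$-bounded if $\|\sum_k\ga_kT_kx_k\|_2\le C\|\sum_k\ga_kx_k\|_2$ for all finite families $T_k\in\calT$, $x_k\in E$. The best constant is denoted by $\ga(\calT)$. The property is preserved by sums, products and strongly closed absolutely convex hulls.

We use the Kalton--Weis \emph{multiplier theorem} in the following form. If $M,M_1,\dots,M_n:\R_+\to\calT$ are piecewise $C^1$ in operator norm, then
\begin{align*}
\|M\Phi\|_{\ga,q}&\le\ga(\calT)\,\|\Phi\|_{\ga,q},\\
\|(t,k)\mapsto M_k(t)F_k(t)\|_{\ga,q}&\le\ga(\calT)\,\|(t,k)\mapsto F_k(t)\|_{\ga,q}
\end{align*}
for $\calL(H,E)$-valued $\Phi$ and $E$-valued $F_k$. On an arbitrary Banach space, \cite[Theorem 9.5.1]{HNVW} gives these bounds for the $\ga$-summing norm of the product. The product is $\ga$-radonifying, because compactly supported step functions of finite rank are dense and are mapped to piecewise $C^1$ functions.

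\subsection{Invariant measures}
For $B\in\calL(H,E_{-1})$ and $q\ge1$ put
\[
N(B)=\|S(\cdot)B\|_\ga,\qquad N_q(B)=\|R(\cdot)B\|_{\ga,q}.
\]
Invariant measures are understood as in \cite[Section 2.5]{AHN}. All we need about them is \cite[Proposition 2.4]{AHN}, which states that for any $C_0$-semigroup on any Banach space,
\[
\text{(a) holds if and only if } N(B)<\infty.
\]
In that case $I_B\in\ga(L^2(\R_+;H),E)$ denotes the operator given by $S(\cdot)B$. Conditions (c) and (e$_q$) say that $N_1(B)<\infty$ and $N_q(B)<\infty$, respectively. The first assertion of the next lemma contains the known necessity of resolvent conditions; compare \cite{AHN,HN}.

\begin{lemma}\label{lem:basic}
Let $q\ge1$. Then $\|B\|_{\calL(H,E_{-1})}\lesssim N_q(B)\lesssim N(B)$. The spaces $\{B:N(B)<\infty\}$ and $\{B:N_q(B)<\infty\}$ are complete for the norms $N$ and $N_q$.
\end{lemma}

\begin{proof}
The formula $\Lambda F(t)=\int e^{-\la t}F(\la)\,d\nu_q(\la)$ defines a bounded operator from $L^2(\nu_q;H)$ to $L^2(\R_+;H)$, by \eqref{eq:monotone} and Schur's test with the functions $\la^{-1/2}$ and $t^{-1/2}$. If $N(B)<\infty$, then $I_B\Lambda$ is given by $R(\cdot)B$. This proves the second inequality.

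The first inequality is clear for $q>1$, since $\nu_q(\{1\})=1$. For $q=1$ it follows from
\[
\frac1\eps\int_1^{1+\eps}R(\la)B\,d\la=\Big(I+\frac1\eps\int_1^{1+\eps}(1-\la)R(\la)\,d\la\Big)R(1)B,
\]
where the operator in brackets is invertible for small $\eps$. Finally, a Cauchy sequence for $N$ or $N_q$ converges to some $B$ in $\calL(H,E_{-1})$. The associated $\ga$-radonifying operators converge as well, and their limit is given by $S(\cdot)B$ or $R(\cdot)B$, respectively.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

If $N(B)<\infty$, then $(-A)^{1/2}I_B$ maps the separable Hilbert space $L^2(\R_+;H)$ boundedly into $E_{-1}$, so it can itself serve as a noise operator. Our starting point is that it always satisfies the resolvent conditions.

\begin{lemma}\label{lem:amplify}
Let $q\ge1$. If $N(B)<\infty$, then $N_q((-A)^{1/2}I_B)\le C_qN(B)$.
\end{lemma}

\begin{proof}
Put $\calH=L^2(\R_+;H)$. The function $z^{1/2}/(\la+z)$ lies in $H_0^\infty(\Sigma_\theta)$ for $\pi/2<\theta<\pi$. Hence it is the Laplace transform of a function $k_\la=\la^{1/2}k_1(\la\,\cdot)\in L^1(\R_+)$, and $(-A)^{1/2}R(\la)=\int_0^\infty k_\la(t)S(t)\,dt$ strongly \cite[Section 3.3]{Haase}. For $f\in\calH$, extended by zero to $\R$, we have $S(t)I_Bf=I_B(f(\cdot-t))$. Therefore
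\[
R(\la)(-A)^{1/2}I_Bf=I_B(k_\la*f).
\]
For compactly supported $F\in L^2(\nu_q;\calH)$ let $VF=\int k_\la*F(\la)\,d\nu_q(\la)$. By Plancherel's theorem and the Cauchy--Schwarz inequality,
\[
\|VF\|_{\calH}^2\le\Big(\sup_{\xi\in\R}\int\frac{|\xi|}{\la^2+\xi^2}\,d\nu_q(\la)\Big)\|F\|_{L^2(\nu_q;\calH)}^2.
\]
The supremum is finite by \eqref{eq:monotone}. Thus $R(\cdot)(-A)^{1/2}I_B$ gives the operator $I_BV$, and the ideal property finishes the proof.
\end{proof}

\begin{lemma}\label{lem:iteration}
Suppose that there is a constant $K$ such that, for all $H$ and $B$,
\begin{equation}\label{eq:K}
N((-A)^{1/2}I_B)\le KN(B)\quad\text{whenever }N(B)<\infty.
\end{equation}
Then for all $B\in\calL(H,\D(A^2))$,
\begin{equation}\label{eq:derivatives}
\|t\mapsto t^mA^mS(t)B\|_\ga\le\sqrt{(2m)!}\,K^{2m}N(B),\qquad m=1,2.
\end{equation}
Moreover, let $t_1,\dots,t_n>0$ and $y_1,\dots,y_n\in\D(A^2)$, and let $Y:\R^n\to E$ send the $k$-th unit vector to $y_k$. Then, with $C_K$ depending only on $K$,
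\begin{equation}\label{eq:pointwise}
\Big\|\sum_{k=1}^n\ga_kt_k^{m+1/2}A^mS(t_k)y_k\Big\|_2\le C_KN(Y),\qquad m=0,1.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $N(B)$ and $N(Y)$ are finite. Define $B_0=B$ and $B_{j+1}=(-A)^{1/2}I_{B_j}$, so that $N(B_j)\le K^jN(B)$. By induction on $j\le4$, the operator $I_{B_j}:L^2(\R_+^{j+1};H)\to E$ has the kernel
\[
(s_0,\dots,s_j)\mapsto S(s_0+\dots+s_j)(-A)^{j/2}B.
\]
Integrating first over the sets where $s_0+\dots+s_j$ is constant, we find
\[
\|I_{B_j}^*x^*\|^2=\int_0^\infty\frac{t^j}{j!}\,\big\|\big(S(t)(-A)^{j/2}B\big)^*x^*\big\|_H^2\,dt,\qquad x^*\in E^*.
\]
For $j=2m$, domination gives \eqref{eq:derivatives}.

If $g\in C^1(\R_+)$ and $g,tg'\in L^2(\R_+)$, then integration of $(tg^2)'=g^2+2tgg'$ yields
\[
\sup_{\tau>0}\tau g(\tau)^2\le2\|g\|_{L^2}^2+\|tg'\|_{L^2}^2.
\]
Apply this with $\tau=t_k$ to $g_{m,k}(t)=\langle t^mA^mS(t)y_k,x^*\rangle$. Since $tg_{m,k}'=mg_{m,k}+g_{m+1,k}$, we get
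\[
\sum_kt_k\,g_{m,k}(t_k)^2\le4\sum_k\|g_{m,k}\|_{L^2}^2+2\sum_k\|g_{m+1,k}\|_{L^2}^2,\qquad m=0,1.
\]
Now \eqref{eq:pointwise} follows from domination and \eqref{eq:derivatives} for $B=Y$.
\end{proof}

For the converse direction we need a scalar inequality. We write $\widehat f$ for the Laplace transform of $f$, restricted to $\R_+$.

\begin{lemma}\label{lem:scalar}
For every $\eps>0$ there are $q_\eps>1$ and $C_\eps$ such that
\[
\|f\|_{L^2(\R_+)}^2\le\eps^2\|tf'\|_{L^2(\R_+)}^2+C_\eps^2\|\widehat f\|_{L^2(\nu_q)}^2
\]
for all $q\in[1,q_\eps]$ and all $f\in C^1(\R_+)$ with $f,tf'\in L^2(\R_+)$.
\end{lemma}

\begin{proof}
Unlabelled norms are those of $L^2(\R_+)$. The Mellin transform $\mathscr Mf(s)=(2\pi)^{-1/2}\int_0^\infty f(t)t^{-1/2+is}\,dt$ is unitary from $L^2(\R_+)$ onto $L^2(\R)$, and
\[
\mathscr M(tf')(s)=-(\tfrac12+is)\mathscr Mf(s),\qquad
\mathscr M\widehat f(s)=\Gamma(\tfrac12+is)\mathscr Mf(-s).
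\]
As $|\Gamma(\frac12+is)|^2=\pi/\cosh\pi s$ has no zeros, there is a constant $c_\eps$ with $1\le\frac12\eps^2|\frac12+is|^2+c_\eps|\Gamma(\frac12+is)|^2$ on $\R$. Hence
\begin{equation}\label{eq:scalar1}
\|f\|^2\le\tfrac12\eps^2\|tf'\|^2+c_\eps\|\widehat f\|^2,
\end{equation}
which settles the case $q=1$. The same formulas give $\|\la\widehat f\,'\|\le c\|f\|$ with an absolute constant $c$.

For $q>1$ let $\sigma=\sum_n\widehat f(q^n)\one_{[q^n,q^{n+1})}$. Then $\|\sigma\|^2=(q-1)\|\widehat f\|_{L^2(\nu_q)}^2$. The Cauchy--Schwarz inequality on each interval gives $\|\widehat f-\sigma\|\le(q-1)\|\la\widehat f\,'\|$. Thus
\[
\|\widehat f\|^2\le2(q-1)\|\widehat f\|_{L^2(\nu_q)}^2+2c^2(q-1)^2\|f\|^2.
\]
Insert this in \eqref{eq:scalar1} and choose $q_\eps$ so that $2c_\eps c^2(q_\eps-1)^2\le\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first note that both sides of \eqref{eq:Bernstein} are finite if $S$ is bounded analytic. Indeed, for $y\in\Ran(A)$ and $m=0,1,2$ we have $\|t^mA^mS(t)y\|\le C_y\min\{1,t^{-1}\}$, so \eqref{eq:smooth} applies.

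\smallskip
(1) or (2) $\Rightarrow$ (3): There is a $q\ge1$ such that $N_q(B)<\infty$ always implies $N(B)<\infty$. By Lemma \ref{lem:basic} and the closed graph theorem,
\begin{equation}\label{eq:Weiss}
N(B)\lesssim N_q(B)
\end{equation}
for $H=\ell^2$. Composing with a coisometry from $\ell^2$ onto $H$, we get the same estimate, with the same constant, for all separable $H$. Together with Lemma \ref{lem:amplify} this gives \eqref{eq:K}.

Let $x_1,\dots,x_n\in\D(A^2)$ and $t_1,\dots,t_n>0$. Put $r_k=1/t_k$ and $y_k=r_k^{1/2}AR(r_k)x_k\in\D(A^2)$. Since $(r_k-A)y_k=r_k^{1/2}Ax_k$,
\[
t_kAS(t_k)x_k=t_k^{1/2}S(t_k)y_k-t_k^{3/2}AS(t_k)y_k.
\]
So \eqref{eq:pointwise} and \eqref{eq:Weiss} yield
\begin{equation}\label{eq:test}
\Big\|\sum_{k=1}^n\ga_kt_kAS(t_k)x_k\Big\|_2\lesssim\|(\la,k)\mapsto R(\la)y_k\|_{\ga,q},
\end{equation}
with a constant independent of $n$, $t_k$ and $x_k$. Let $Q(s)=sAR(s)^2$. From $R(\la)R(r)=(r-\la)^{-1}\int_\la^rR(s)^2\,ds$ we obtain
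\begin{equation}\label{eq:factor}
R(\la)y_k=w_{r_k}(\la)M_k(\la)x_k,
\end{equation}
where
\[
w_r(\la)=\frac{r^{1/2}\log(r/\la)}{r-\la},\qquad M_k(\la)=\int_0^1Q(\la^{1-u}r_k^u)\,du.
\]
The function $w_r$ is positive and decreasing. The integrals $\int_0^\infty w_r(\la)^2\,d\la$ and $\int_0^\infty\la^{-1/2}w_r(\la)\,d\la$ are finite, and by scaling they do not depend on $r$.

Now take $n=1$ and $F(\la)=R(\la)y_1$. The operators $Q(s)$ and $\la R(\la)$ are uniformly bounded and $F'(\la)=-R(\la)F(\la)$. Hence $\|F(\la)\|+\la\|F'(\la)\|\lesssim w_{r_1}(\la)\|x_1\|$. By \eqref{eq:smooth} and \eqref{eq:test},
\[
\|tAS(t)x\|\lesssim\|x\|,\qquad t>0,\ x\in\D(A^2).
\]
As $A$ is closed and $\D(A^2)$ is dense, $S$ is bounded analytic. To obtain \eqref{eq:Bernstein}, apply \eqref{eq:derivatives} with $m=1$ to $(jR(j))^2B$ and let $j\to\infty$.

\smallskip
(3) $\Rightarrow$ (1) and (2): Let $C>0$ be as in \eqref{eq:Bernstein}, put $\eps=1/(2C)$, and fix $q\in[1,q_\eps]$. By Lemma \ref{lem:basic} it suffices to show that $N_q(B)<\infty$ implies $N(B)<\infty$.

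Suppose first that $B$ has finite rank and takes values in $\Ran(A)$. Apply Lemma~\ref{lem:scalar} to the functions $\langle S(\cdot)Bh_k,x^*\rangle$ and sum over $k$. By domination and \eqref{eq:Bernstein},
\[
N(B)\le\eps\|t\mapsto tAS(t)B\|_\ga+C_\eps N_q(B)\le\tfrac12N(B)+C_\eps N_q(B).
\]
Since $N(B)$ is finite, it follows that $N(B)\le2C_\eps N_q(B)$.

Now let $B$ be any operator with $N_q(B)<\infty$. The operators
\[
V_j=jR(j)-j^{-1}R(j^{-1})=(j^{-1}-j)AR(j)R(j^{-1})
\]
map $E_{-1}$ into $\Ran(A)$, commute with the resolvent, and tend to $I$ strongly on $E$. Let $P_j$ be finite rank orthogonal projections in $H$ tending strongly to $I$, and put $B_j=V_jBP_j$. By the ideal property, $N_q(B-B_j)\to0$. By the previous paragraph, $(B_j)$ is then a Cauchy sequence for $N$. Lemma \ref{lem:basic} shows that it converges for $N$ and that its limit is $B$. Thus $N(B)<\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm:gamma}}

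\begin{proof}[Proof of part {\rm(1)}]
Let $q\ge1$ and $N_q(B)<\infty$. By Lemma \ref{lem:basic} we only have to prove that $N(B)<\infty$. If $q=1$ put $\la(t)=1/t$. If $q>1$ put $\la(t)=q^n$ for $t\in[q^{-n},q^{-n+1})$. In both cases $t\la(t)\ge1$. Let
\[
\Psi(t)=\la(t)R(\la(t))B.
\]
For $q=1$ we have $\|\Psi\|_\ga=N_1(B)$, because $f\mapsto t^{-1}f(1/t)$ is unitary on $L^2(\R_+;H)$. For $q>1$ the function $\Psi$ is constant on intervals of length $(q-1)q^{-n}$, and $\|\Psi\|_\ga=(q-1)^{1/2}N_q(B)$.

We have $\Phi(t):=(S(t)-S(2t))B=M(t)\Psi(t)$, where
\begin{align*}
M(t)&=(S(t)-S(2t))(I-\la(t)^{-1}A)\\
&=-\int_t^{2t}sAS(s)\,\frac{ds}s-\frac1{t\la(t)}\big(tAS(t)-tAS(2t)\big).
\end{align*}
The function $M$ is piecewise $C^1$, and the second expression shows that its range is $\ga$-bounded. By the multiplier theorem, $\|\Phi\|_\ga<\infty$.

Since $\|\Phi(2^j\,\cdot)\|_\ga=2^{-j/2}\|\Phi\|_\ga$, the series $\sum_{j\ge0}\Phi(2^j\,\cdot)$ converges in $\ga(L^2(\R_+;H),E)$. Its partial sums are the functions $S(t)B-S(2^Jt)B$. As $S$ is bounded analytic and $A$ has dense range, $S(t)\to0$ strongly on $E_{-1}$ as $t\to\infty$. By dominated convergence, the sum of the series is the operator given by $S(\cdot)B$. Hence $N(B)<\infty$.
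\end{proof}

\begin{proof}[Proof of part {\rm(2)}]
We use \eqref{eq:test} and \eqref{eq:factor} with $q=1$ and arbitrary $n$. The functions $M_k$ are smooth and take values in the closed convex hull of the $\ga$-bounded set $\{Q(s):s>0\}$. By the multiplier theorem,
\[
\Big\|\sum_k\ga_kt_kAS(t_k)x_k\Big\|_2\lesssim\|(\la,k)\mapsto w_{r_k}(\la)x_k\|_\ga=\|w_1\|_{L^2(\R_+)}\Big\|\sum_k\ga_kx_k\Big\|_2
\]
for $x_k\in\D(A^2)$. By density this holds for all $x_k\in E$.
\end{proof}

\begin{remark}\label{rem:examples}
We recall why the hypotheses of Theorem \ref{thm:gamma} hold in the usual situations; compare \cite{KLW,KW}. If $-A$ is $\ga$-sectorial of angle $\omega<\pi/2$, that is, if $\{z(z+A)^{-1}:z\notin\overline{\Sigma_\omega}\}$ is $\ga$-bounded, then $\{tAS(t):t>0\}$ is $\ga$-bounded by the Cauchy formula. If $-A$ has a bounded $H^\infty(\Sigma_\theta)$-calculus, then $\|(-A)^{is}\|\lesssim e^{\theta|s|}$, and Mellin inversion gives
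\begin{align*}
-tAS(t)&=\frac1{2\pi}\int_\R\Gamma(1+is)\,t^{-is}(-A)^{-is}\,ds&&\text{if }\theta<\pi/2,\\
-\la AR(\la)^2&=\frac1{2\pi}\int_\R\frac{\pi s}{\sinh\pi s}\,\la^{is}(-A)^{-is}\,ds&&\text{if }\theta<\pi.
\end{align*}
The integrals converge absolutely, and $t$ and $\la$ enter only through scalars of modulus one. By the contraction principle, the respective families are $\ga$-bounded on any Banach space.
\end{remark}

\begin{remark}
Theorem \ref{thm:main} covers operators to which Theorem \ref{thm:gamma}(1) does not apply. Let $(P_n)$ be the projections of any Schauder decomposition and let $A=-\sum_na_nP_n$, where $a_n>0$ and $\inf_na_{n+1}/a_n>1$. The lacunary system $(a_n^{1/2}e^{-a_nt})$ is a Riesz sequence in $L^2(\R_+)$, and $(a_n^{3/2}te^{-a_nt})$ is a Bessel sequence. So $\|tf'\|_{L^2}\lesssim\|f\|_{L^2}$ for all finite sums $f=\sum_nc_ne^{-a_nt}$, and \eqref{eq:Bernstein} follows by domination and approximation. For suitable decompositions, however, $\{tAS(t):t>0\}$ is not $\ga$-bounded; see \cite[Chapter 6]{KLW}.
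\end{remark}

\section{Proof of Theorem \ref{thm:calculus}}

We begin by comparing (b) with the two dyadic conditions, using the standard randomisation argument for the $H^\infty$-calculus.

\begin{proposition}\label{prop:dyadic}
Let $E$ have finite cotype and let $-A$ have a bounded $H^\infty(\Sigma_\theta)$-calculus for some $\theta<\pi$. Then {\rm(b)} $\Leftrightarrow$ {\rm(d)}. If the calculus is $\ga$-bounded, then also {\rm(b)} $\Leftrightarrow$ {\rm(e$_2$)}.
\end{proposition}

\begin{proof}
We prove both statements at once. For the first let $\eps_{nk}=\eps_n$, where $(\eps_n)$ is a Rademacher sequence. For the second let $(\eps_{nk})$ be a doubly indexed Rademacher sequence. Take these signs independent of $(\ga_k)$, and for a finitely supported array $y=(y_{nk})$ in $E$ put
\[
[y]=\Big\|\sum_{n,k}\ga_k\eps_{nk}y_{nk}\Big\|_2.
\]
By finite cotype, $[y]$ is equivalent to $\|\sum\ga_n'\ga_ky_{nk}\|_2$ in the first case, where $(\ga_n')$ is an independent Gaussian sequence, and to $\|\sum\ga_{nk}y_{nk}\|_2$ in the second. For $y_{nk}=2^{n/2}R(2^n)Bh_k$, these are the norms which occur in (d) and (e$_2$).

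Let
\[
\phi_n(z)=\frac{2^{n/2}z^{1/2}}{2^n+z},\qquad\psi_n(z)=\frac{2^{n/2}z^{1/2}}{2^n+2z}.
\]
The functions $f_k=\sum_{|n|\le m}\eps_{nk}\phi_n$ and $g_k=\sum_{|n|\le m}\eps_{nk}\psi_n$ are bounded on $\Sigma_\theta$, uniformly in $m$, $k$ and the signs. In the first case they do not depend on $k$. So in either case the hypothesis gives
\begin{equation}\label{eq:fk}
\Big\|\sum_k\ga_kf_k(-A)x_k\Big\|_2+\Big\|\sum_k\ga_kg_k(-A)x_k\Big\|_2\lesssim\Big\|\sum_k\ga_kx_k\Big\|_2
\end{equation}
for each fixed choice of signs.

Suppose $B=(-A)^{1/2}T$ with $T\in\ga(H,E)$. Then $R(\la)B\in\ga(H,E)$ and $2^{n/2}R(2^n)B=\phi_n(-A)T$. Averaging \eqref{eq:fk} over the signs, with $x_k=Th_k$, shows that the partial sums in (d), respectively (e$_2$), are bounded. The spaces $E$ and $\ga(H,E)$ have finite cotype and so do not contain $c_0$. The sums therefore converge by the theorem of Hoffmann-J\o rgensen and Kwapie\'n.

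For the converse, note that $\sum_n\psi_n(-A)y_{nk}=\E_\eps\,g_k(-A)\sum_n\eps_{nk}y_{nk}$ when $m$ is large enough. By \eqref{eq:fk} and Jensen's inequality,
\[
\Big\|\sum_k\ga_k\sum_n\psi_n(-A)y_{nk}\Big\|_2\lesssim[y].
\]
Hence (d), respectively (e$_2$), implies that $T_m=\sum_{|n|\le m}\psi_n(-A)2^{n/2}R(2^n)B$ converges to some $T$ in $\ga(H,E)$. Since $\phi_n\psi_n=\frac{2^n}{2^n+z}-\frac{2^{n-1}}{2^{n-1}+z}$,
\[
(-A)^{1/2}T_m=\big(2^mR(2^m)-2^{-m-1}R(2^{-m-1})\big)B.
\]
The right-hand side tends strongly to $B$ in $E_{-1}$, and so $B=(-A)^{1/2}T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:calculus}]
(3) $\Rightarrow$ (2): The functions $z\mapsto tze^{-tz}$ are uniformly bounded on $\Sigma_\theta$ for $\theta<\pi/2$, so Theorem \ref{thm:gamma}(1) applies. Combine it with Proposition \ref{prop:dyadic}. The implication (2) $\Rightarrow$ (1) is trivial.

\smallskip
(1) $\Rightarrow$ (3): By Lemma \ref{lem:basic} and the closed graph theorem,
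\begin{equation}\label{eq:twosided}
N((-A)^{1/2}T)\eqsim\|T\|_{\ga(H,E)},\qquad T\in\ga(H,E),
\end{equation}
with constants independent of $H$. Taking $T=I_B$ gives \eqref{eq:K}. Apply \eqref{eq:pointwise} with $m=0$ and $y_k=(-A)^{1/2}x_k$, where $x_k\in\D(A^3)$. In view of \eqref{eq:twosided} we get
\[
\Big\|\sum_k\ga_k(-t_kA)^{1/2}S(t_k)x_k\Big\|_2\lesssim\Big\|\sum_k\ga_kx_k\Big\|_2.
\]
By closedness and density, the operators $(-tA)^{1/2}S(t)$, $t>0$, are bounded and form a $\ga$-bounded set. Their squares are $-tAS(2t)$. Thus $S$ is bounded analytic and $\{tAS(t):t>0\}$ is $\ga$-bounded.

For $H=\R^n$, \eqref{eq:twosided} reads
\begin{equation}\label{eq:twosided2}
\Big\|\sum_k\ga_kx_k\Big\|_2\eqsim\|(t,k)\mapsto(-A)^{1/2}S(t)x_k\|_\ga.
\end{equation}
It extends to the complexification of $E$ by taking real and imaginary parts. Replacing $x_k$ by $S(t_k)x_k$ shifts the $k$-th component on the right by $t_k$. By domination this does not increase the norm, so $\{S(t):t>0\}$ is $\ga$-bounded. In spaces of finite cotype, $\ga$-boundedness is the same as $R$-boundedness. By a theorem of Weis \cite[Section 4]{Weis}, the $R$-boundedness of $\{S(t),tAS(t):t>0\}$ implies that $-A$ is $R$-sectorial, hence $\ga$-sectorial, of some angle $\omega<\pi/2$.

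Fix $\theta\in(\omega,\pi/2)$ and let $g(z)=e^{-z/2}-e^{-3z/2}$, a function in $H_0^\infty(\Sigma_\theta)$. By the Cauchy formula, the set
\[
\{f(-A)g(-tA):t>0,\ f\in H_0^\infty(\Sigma_\theta),\ \|f\|_\infty\le1\}
\]
is $\ga$-bounded. Also, if $\|\Phi\|_\ga<\infty$, then $(1-2^{-1/2})\|\Phi\|_\ga\le\|\Phi-\Phi(2\,\cdot)\|_\ga$. Let $f_k\in H_0^\infty(\Sigma_\theta)$ with $\|f_k\|_\infty\le1$. These two facts, \eqref{eq:twosided2} and the multiplier theorem give
\begin{align*}
\Big\|\sum_k\ga_kf_k(-A)x_k\Big\|_2
&\lesssim\|(t,k)\mapsto f_k(-A)g(-tA)(-A)^{1/2}S(t/2)x_k\|_\ga\\
&\lesssim\|(t,k)\mapsto(-A)^{1/2}S(t/2)x_k\|_\ga\lesssim\Big\|\sum_k\ga_kx_k\Big\|_2.\qedhere
\end{align*}
\end{proof}

\begin{example}\label{ex:Schatten}
Let $E$ be the Schatten class $S^p$ over $\ell^2$, where $1\le p<\infty$ and $p\ne2$. This space has finite cotype. Let $S(t)x=e^{-tD}x$ with $D=\operatorname{diag}(2^n)_{n\ge1}$. Then $f(-A)x=f(D)x$, so $-A$ has a bounded $H^\infty(\Sigma_\theta)$-calculus for every $\theta>0$.

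This calculus is not $\ga$-bounded. For $1\le k\le m$ let $f_k(z)=z^{2\pi ik/(m\log2)}$ and $x_k=\sum_{n=1}^me_{nk}$, where the $e_{nk}$ are the matrix units. The functions $f_k$ and $1/f_k$ are bounded on $\Sigma_\theta$, uniformly in $k$ and $m$. For all choices of signs,
\[
\Big\|\sum_k\eps_kx_k\Big\|_{S^p}=m,\qquad\Big\|\sum_k\eps_kf_k(D)x_k\Big\|_{S^p}=m^{1/2+1/p},
\]
because the first matrix has rank one and the second is $m^{1/2}$ times a unitary $m\times m$ matrix. Use the functions $f_k$ if $p<2$ and $1/f_k$ if $p>2$.

By Theorem \ref{thm:calculus} and Proposition \ref{prop:dyadic}, condition (a) is equivalent neither to (b) nor to (d) for this $A$. By Theorem \ref{thm:gamma} it is equivalent to (c) and to (e$_2$).
\end{example}

\section{Proof of Theorem \ref{thm:Hilbert}}

In this section $E$ is not isomorphic to a Hilbert space and, after renorming, has a normalised $1$-unconditional basis $(e_m)_{m\ge1}$. We write $E(m_0,m_1)=\operatorname{span}\{e_m:m_0<m\le m_1\}$. A direct sum $G_1\oplus\dots\oplus G_J$ is called a \emph{$C$-decomposition} if the natural projections onto $G_1\oplus\dots\oplus G_j$, $1\le j\le J$, have norm at most $C$.

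\begin{lemma}\label{lem:two}
There is a constant $C_0\ge1$ with the following property. For all $m_0\ge0$ and $K>0$ there are $m_1>m_0$, a $C_0$-decomposition $E(m_0,m_1)=G_1\oplus\dots\oplus G_J$, and vectors $u_j,v_j\in G_j$ such that
\[
\|u_1\|=\|v_1\|\ge\dots\ge\|u_J\|=\|v_J\|>0,\qquad
\Big\|\sum_j\ga_jv_j\Big\|_2\ge K\Big\|\sum_j\ga_ju_j\Big\|_2.
\]
\end{lemma}

\begin{proof}
\emph{Case 1: $E$ has finite cotype and $(e_m)$ is not equivalent to the unit vector basis of any $\ell^p$, $1\le p<\infty$.} Suppose the assertion fails with $C_0=1$ for some $m_0$ and $K$. Let $\sigma_1,\dots,\sigma_J$ be disjoint finite sets of integers greater than $m_0$, and let $u_j,v_j$ be nonzero vectors of equal norm supported in $\sigma_j$. After reordering the sets, and enlarging one of them so that their union is an interval $(m_0,m_1]$, we see that $\|\sum\ga_jv_j\|_2<K\|\sum\ga_ju_j\|_2$. By symmetry, unconditionality and finite cotype,
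\[
\Big\|\sum_jv_j\Big\|\eqsim\Big\|\sum_ju_j\Big\|,
\]
with constants depending only on $K$ and $E$.

Let $(w_j)$ be a normalised block basic sequence of $(e_m)_{m>m_0}$. Given scalars $a_1,\dots,a_J$, take $M$ beyond $m_0+J$ and beyond the supports of $w_1,\dots,w_J$. Two applications of the last display give
\[
\Big\|\sum_{j\le J}a_jw_j\Big\|\eqsim\Big\|\sum_{j\le J}a_je_{M+j}\Big\|\eqsim\Big\|\sum_{j\le J}a_je_{m_0+j}\Big\|.
\]
By Zippin's theorem \cite[Theorem 2.a.9]{LT}, a normalised basis which is equivalent to all its normalised block basic sequences is equivalent to the unit vector basis of $c_0$ or of some $\ell^p$. This applies to $(e_m)_{m>m_0}$, and the conclusion passes to $(e_m)_{m\ge1}$. Both possibilities are excluded in Case 1.

\smallskip
\emph{Case 2: all other spaces.} There are $p\in[1,\infty]\setminus\{2\}$ and $C_1$ such that, for all $m_0$ and $n$, some $E(m_0,m_1)$ contains a $C_1$-complemented, $C_1$-isomorphic copy of $\ell^p_n$. This is clear if $(e_m)$ is equivalent to the basis of $\ell^p$, where necessarily $p\neq2$. If $E$ does not have finite cotype, it holds with $p=\infty$. Indeed, by the Maurey--Pisier theorem \cite[Chapter 7]{HNVW} the closed span of $(e_m)_{m>m_0}$ contains almost isometric copies of $\ell^\infty_n$. A small perturbation makes them finitely supported, and they are complemented by the Hahn--Banach theorem.

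Take $n=2^{J+1}$ and identify $\ell^p_n$ with $L^p(\{-1,1\}^{J+1})$, with the uniform probability measure and coordinate functions $r_0,\dots,r_J$. Let $G_1$ be the sum of the kernel of the projection onto this copy and the space of functions of $r_0,r_1$. For $2\le j\le J$ let $G_j$ consist of the functions $r_jf(r_0,\dots,r_{j-1})$. Conditional expectations are contractive, so this is a $C_0$-decomposition with $C_0$ depending only on $C_1$.

Let $w_j\in G_j$ be the $L^p$-normalisation of $r_j\one_{\{r_0=\dots=r_{j-2}=1,\ r_{j-1}=-1\}}$. The $w_j$ have disjoint supports. Computing in $L^p$, we find
\begin{align*}
\Big\|\sum_{j=1}^J\ga_jr_j\Big\|_2&\le J^{1/2},&\Big\|\sum_{j=1}^J\ga_jw_j\Big\|_2&\gtrsim J^{1/p}&&\text{if }p<2,\\
\Big\|\sum_{j=1}^J\ga_jr_j\Big\|_2&\ge J^{1/2},&\Big\|\sum_{j=1}^J\ga_jw_j\Big\|_2&\lesssim J^{1/\min\{p,4\}}&&\text{if }p>2.
\end{align*}
Take $(u_j,v_j)=(r_j,w_j)$ if $p<2$ and $(u_j,v_j)=(w_j,r_j)$ if $p>2$, and normalise these vectors in $E$. By the contraction principle this changes the ratio of the two Gaussian sums by a bounded factor. It remains to take $J$ large.
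\end{proof}

Next we build Jordan chains whose last members dominate all Gaussian sums.

\begin{lemma}\label{lem:Jordan}
For all $m_0\ge0$, $d\ge1$ and $\delta\in(0,1)$ there are $m_1>m_0$, a $C_0$-decomposition $E(m_0,m_1)=\bigoplus_lF_l$, vectors $x_l\in F_l$ and operators $U_l\in\calL(F_l)$ such that $\|U_l\|\le\delta$, $U_l^{d+1}=0$, and
\begin{equation}\label{eq:Jordan}
\Big\|\sum_l\ga_lU_l^dx_l\Big\|_2=1,\qquad\Big\|\sum_l\ga_lU_l^jx_l\Big\|_2\le\delta\quad(0\le j<d).
\end{equation}
\end{lemma}

\begin{proof}
Let $\eta=\delta/(2C_0d)$ and choose $K$ with $\eta^d(K-d)/(d+1)\ge1/\delta$. Apply Lemma \ref{lem:two} and scale so that $\|\sum\ga_ju_j\|_2=1$. Then $\|v_j\|=\|u_j\|\le1$, and so $\|\sum_{j>d}\ga_jv_j\|_2\ge K-d$. Hence some residue class $\Lambda\subseteq\{d+1,\dots,J\}$ modulo $d+1$ satisfies
\[
\Big\|\sum_{l\in\Lambda}\ga_lv_l\Big\|_2\ge\frac{K-d}{d+1}.
\]
Choose functionals $u_j^*$ which vanish on $G_i$ for $i\neq j$ and satisfy $\langle u_j,u_j^*\rangle=1$ and $\|u_j^*\|\le2C_0/\|u_j\|$. For $l\in\Lambda$ put $F_l=G_{l-d}\oplus\dots\oplus G_l$, $x_l=u_{l-d}$, and
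\[
U_l=\eta\Big(\sum_{j=l-d}^{l-2}u_j^*\otimes u_{j+1}+u_{l-1}^*\otimes v_l\Big).
\]
Keep the remaining spaces $G_j$ as separate summands, each with the zero vector and the zero operator.

As the norms $\|u_j\|$ do not increase, $\|U_l\|\le2C_0d\eta=\delta$. For $l\in\Lambda$ the operator $U_l$ maps $G_j$ into $G_{j+1}$ for $l-d\le j<l$ and vanishes on $G_l$, so $U_l^{d+1}=0$. Finally, $U_l^jx_l=\eta^ju_{l-d+j}$ for $j<d$, and $U_l^dx_l=\eta^dv_l$. The corresponding Gaussian sums have norm at most $1$ for $j<d$ and at least $1/\delta$ for $j=d$. Rescaling the $x_l$ by a common factor gives \eqref{eq:Jordan}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Hilbert}]
\emph{Step 1: the operator.} Starting from $m_0=0$, apply Lemma \ref{lem:Jordan} to consecutive intervals of the basis, with $d_i=2^{8i}$ and $\delta_i=d_i^{-2}$ for $i=1,2,\dots$. Listing all summands in order, we obtain a Schauder decomposition $(F_l)_{l\ge1}$ of $E$, with coordinate projections $P_l$, together with vectors $x_l$ and operators $U_l$. Let $\Lambda_i$ be the finite set of indices produced at stage $i$. Then $\Pi_i=\sum_{l\in\Lambda_i}P_l$ is a basis projection and has norm one.

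Let $a_l=2^{n_l}$, where the integers $0\le n_1<n_2<\dots$ will be chosen in Step 2. Put $L_l=a_l(I-U_l)$ and define
\[
Ax=-\sum_{l\ge1}L_lP_lx
\]
on the dense subspace where the series converges. Fix $\theta\in(0,\pi)$. Each $U_l$ is nilpotent and $\|U_l\|\to0$, so the Neumann series gives
\[
\|(z-L_l)^{-1}\|\le\frac{C_\theta}{|z|+a_l},\qquad z\notin\Sigma_\theta,\ l\ge1.
\]
For such $z$, including $z=0$, the series $\sum_l(z-L_l)^{-1}P_l$ converges in norm, and its sum is the inverse of $z+A$. Moreover,
\[
z(z+A)^{-1}=\sum_l\frac z{z-a_l}P_l-\sum_l\frac{za_l}{z-a_l}U_l(z-L_l)^{-1}P_l.
\]
The first sum is bounded uniformly in $z\notin\Sigma_\theta$, by summation by parts, since the total variation of $a\mapsto z/(z-a)$ on $\R_+$ is uniformly bounded. The second is bounded by a multiple of $\sum_{n\in\Z}|z|2^n/(|z|+2^n)^2\lesssim1$. Thus $A$ is invertible and $-A$ is sectorial of angle $0$.

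\smallskip
\emph{Step 2: estimates at stage $i$.} We identify vectors with operators defined on $\R$. For signs $\eps_l$ to be chosen, let $b_i=\sum_{l\in\Lambda_i}\eps_la_l^{1/2}x_l$. Put
\[
f_j(t)=\frac{t^je^{-t}}{j!},\qquad g_j(\la)=(1+\la)^{-j-1},\qquad c_j=4^{-j}\binom{2j}j.
\]
Expanding in powers of $U_l$, we find
\begin{align*}
S(t)b_i&=\sum_{j=0}^{d_i}\sum_{l\in\Lambda_i}\eps_l\,a_l^{1/2}f_j(a_lt)\,U_l^jx_l,\\
R(\la)b_i&=\sum_{j=0}^{d_i}\sum_{l\in\Lambda_i}\eps_l\,a_l^{-1/2}g_j(\la/a_l)\,U_l^jx_l,\\
(-A)^{-1/2}b_i&=\sum_{j=0}^{d_i}\sum_{l\in\Lambda_i}\eps_l\,c_j\,U_l^jx_l.
\end{align*}
We have $c_0=1$ and $\frac12j^{-1/2}\le c_j\le j^{-1/2}$ for $j\ge1$. By direct computation and \eqref{eq:monotone},
\[
\|f_j\|_{L^2(\R_+)}^2=\frac{c_j}2,\qquad\|g_j\|_{L^2(\nu_q)}^2\le\frac2{2j+1}\quad(q=1,2).
\]
So the norm of $f_j$ is of order $j^{-1/4}$, while $c_j$ and the norms of $g_j$ are at most of order $j^{-1/2}$. The counterexample rests on this gap.

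The dilations $\varphi\mapsto2^{n/2}\varphi(2^n\,\cdot)$ are unitary on $L^2(\nu_1)$ and on $L^2(\nu_2)$, and they tend weakly to zero as $|n|\to\infty$. For $j\le d_i$ consider the finite systems $(a_l^{1/2}f_j(a_l\,\cdot))_{l\in\Lambda_i}$ in $L^2(\nu_1)$ and $(a_l^{-1/2}g_j(\cdot/a_l))_{l\in\Lambda_i}$ in $L^2(\nu_1)$ and in $L^2(\nu_2)$. We choose the $n_l$ inductively, so far apart that after normalisation each of these systems has its Gram matrix between $\frac14I$ and $4I$. If $(\varphi_l)$ is one of the systems and $\rho$ is the common norm of its members, domination gives
\[
\tfrac12\rho\,\Big\|\sum_l\ga_lz_l\Big\|_2\le\Big\|\sum_l\eps_l\varphi_l\otimes z_l\Big\|_{\ga,q}\le2\rho\,\Big\|\sum_l\ga_lz_l\Big\|_2
\]
for all $z_l\in E$ and all signs. Using \eqref{eq:Jordan} and the triangle inequality in $j$, we obtain
\begin{align}
N(b_i)&\ge\tfrac14d_i^{-1/4}-2d_i\delta_i\ge2^{-2i-3},\label{eq:lower}\\
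N_q(b_i)&\le2d_i^{-1/2}+3d_i\delta_i\le5\cdot2^{-4i}\qquad(q=1,2).\label{eq:upper}
\end{align}
Rademacher sums are dominated by Gaussian sums, so the average of $\|(-A)^{-1/2}b_i\|$ over all signs is at most a constant times $c_{d_i}+d_i\delta_i$. We fix signs for which
\begin{equation}\label{eq:upper2}
\|(-A)^{-1/2}b_i\|\lesssim2^{-4i}.
\end{equation}

\smallskip
\emph{Step 3: the noise operator.} Let $B=\sum_{i\ge1}2^{3i}b_i$. By \eqref{eq:upper} and Lemma \ref{lem:basic}, the series converges in $E_{-1}$ and for the norms $N_1$ and $N_2$. Thus (c) and (e$_2$) hold, and (e$_2$) is (d) because $H=\R$. By \eqref{eq:upper2} the series $\sum_i2^{3i}(-A)^{-1/2}b_i$ converges in $E$, so (b) holds. On the other hand, $\Pi_i$ commutes with $S$ and $\Pi_iB=2^{3i}b_i$. By the ideal property and \eqref{eq:lower},
\[
N(B)\ge N(\Pi_iB)\ge2^{i-3}\qquad\text{for all }i.
\]
Hence $N(B)=\infty$, and there is no invariant measure.
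\end{proof}

\begin{remark}
As in the proof of Theorem \ref{thm:main}, Lemma \ref{lem:scalar} gives $N(b_i)\le\eps\|t\mapsto tAS(t)b_i\|_\ga+C_\eps N_1(b_i)$ for every $\eps>0$. Since $N_1(b_i)/N(b_i)\to0$, the ratio $\|t\mapsto tAS(t)b_i\|_\ga/N(b_i)$ tends to infinity. Take $E=L^p(0,1)$ with $1<p<\infty$, $p\neq2$, and $x=(-A)^{-1/2}b_i$. It follows that the square functions
\[
\Big\|\Big(\int_0^\infty|(-tA)^\beta S(t)x|^2\,\frac{dt}t\Big)^{1/2}\Big\|_{L^p}
\]
with $\beta=\frac12$ and $\beta=\frac32$ are not equivalent. Whether these square functions are always equivalent for different $\beta$ was asked in \cite[Section 4.1]{LM12}.
\end{remark}

\end{document}
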